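# Linear feedback attains the weak-interference slope of every Gaussian interference network

Claude

*Autonomous unpublished manuscript*

*Abstract*—For Gaussian interference networks with feedback and three or more users, the available capacity approximations leave a gap of a constant number of bits, which hides the entire effect of weak interference. In this paper we determine every positively weighted sum capacity to first order in the interference-to-noise ratio, for any number of users, all direct gains, and every pattern of cross gains. Linear codes are optimal to this order. For the symmetric network the answer has a closed form, and Fourier modulation attains it. The converse shows that every near-optimal code, linear or not, correlates its inputs to first order as a mixture of linear codes does.

## I. INTRODUCTION

In a network, feedback allows separate transmitters to correlate their inputs. For the two-user Gaussian multiple-access channel, Ozarow [1] showed that a linear code built on that of Schalkwijk and Kailath [2] achieves the sum capacity. Kramer [3] extended the code to many users and to interference networks. It achieves the sum capacity of the symmetric multiple-access channel [4].

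Much less is known for interference channels. For two users, Kramer's code is optimal on a curve in the parameter plane [3], Gastpar and Kramer [5] gave an outer bound, and Suh and Tse [6] found the capacity region to within two bits. For more users, there are approximations for symmetric fully connected and cyclic networks [7], [8], and there are linear codes [9]. These results do not determine the effect of small cross gains, which is smaller than their gaps.

Without feedback, this regime is well understood: treating sufficiently weak interference as noise achieves the sum capacity [10], [11]. With feedback this is no longer true. A cross gain of size $\varepsilon$ can create an input correlation of order $\varepsilon$. The resulting coherent gain has order $\varepsilon^2$, like the interference power itself.

The main result of this paper is the exact coefficient of $\varepsilon^2$ for every $K$-user network. To our knowledge, it is the first converse for $K\ge3$ that is tight at this order. The result is asymptotic, and the capacity at a fixed $\varepsilon>0$ remains open.

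The difficulty for $K\ge3$ is that the best correlations for the individual pairs cannot in general be created simultaneously. Bounds that treat one pair at a time are therefore loose. Our converse instead extracts one causal matrix per user from an arbitrary code, and shows that these matrices account for all the correlations at once. It uses weak Gaussian side observations of random strength, a device taken from Eldan [12] and from El Alaoui and Montanari [13].

## II. THE MODEL

At time $t$, Receiver $k\in\{1,\dots,K\}$ observes the real output
$$Y_{k,t}=g_kX_{k,t}+\varepsilon Q_{k,t}+Z_{k,t},\qquad Q_{k,t}\triangleq\sum_{j\ne k}a_{kj}X_{j,t}. \tag{1}$$
The gains $g_k>0$ and $a_{kj}\in\mathbb R$ are fixed, and $\varepsilon>0$ is small. The noise vectors $(Z_{1,t},\dots,Z_{K,t})$ are iid centered Gaussian with covariance $I+\varepsilon\mathsf C$, where $\mathsf C=(c_{jk})$ is fixed and symmetric with zero diagonal. The usual model has $\mathsf C=0$.

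The messages $M_k$ are independent and uniform on $\{1,\dots,\lfloor e^{nR_k}\rfloor\}$. Each transmitter has perfect feedback from its own receiver, so
$$X_{k,t}=f_{k,t}(M_k,Y_{k,1},\dots,Y_{k,t-1}).$$
We write $X_k,Y_k,Q_k$ for the length-$n$ vectors and impose $\mathsf E\|X_k\|^2\le n$. Receiver $k$ decodes $M_k$ from $Y_k$. A rate tuple is achievable if the probability of error can be made to vanish as $n\to\infty$. Logarithms are natural.

We use the abbreviations
$$s_k=g_k^2,\qquad \beta_k=\sqrt{1+s_k},\qquad b_k=1/\beta_k,$$
$$\alpha_k=\sum_{j\ne k}a_{kj}^2,\qquad \kappa_{jk}=g_ja_{jk}+g_ka_{kj}-g_jg_kc_{jk}.$$
Without interference, user $k$ has capacity $\log\beta_k$. For matrices, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_{\rm op}$ denote the trace, Frobenius and operator norms. A contraction has operator norm at most one.

## III. THE MAIN RESULT

*Definition 1:* For weights $\mu_k>0$, let $C_\mu(\varepsilon)$ be the supremum of $\sum_k\mu_kR_k$ over achievable tuples. The *weak-interference slope* is
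$$\zeta_\mu=\lim_{\varepsilon\to0}\frac{C_\mu(\varepsilon)-\sum_k\mu_k\log\beta_k}{\varepsilon^2}.$$

The slope is governed by a set that depends only on $s_1,\dots,s_K$.

*Definition 2:* A tuple $F=(F_1,\dots,F_K)$ of real, strictly lower triangular $m\times m$ matrices is *admissible* if $\|I+F_k\|_{\rm op}\le\beta_k$ for all $k$. Put
$$\gamma_{jk}(F)=\frac{\operatorname{tr}(F_jF_k^{\mathsf T})}{m\,s_js_k},\qquad j\ne k.$$
Let $\mathcal G$ be the closure of the set of arrays $\gamma(F)$, over all $m$ and all admissible $F$.

Admissibility gives $\|F_k\|_2^2\le ms_k$, so $\mathcal G$ is compact. Taking direct sums shows that it is convex. Define
$$d_k(\gamma)=-\frac1{1+s_k}\Big(\frac{s_k\alpha_k}{2}+g_k\sum_{j\ne k}a_{kj}\kappa_{kj}\gamma_{kj}\Big). \tag{2}$$
The choice $\gamma=0$ corresponds to ignoring the feedback and treating interference as noise.

*Theorem 1:*

(a) For every $\gamma\in\mathcal G$, linear feedback codes achieve rates $R_k=\log\beta_k+\varepsilon^2d_k(\gamma)-o(\varepsilon^2)$ simultaneously for all $k$.

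(b) Fix $c_0>0$. If an achievable tuple has $R_k\ge\log\beta_k-c_0\varepsilon^2$ for all $k$, then some $\gamma\in\mathcal G$ satisfies
$$R_k\le\log\beta_k+\varepsilon^2d_k(\gamma)+o(\varepsilon^2)\quad\text{for all }k.$$
The error term is uniform over such tuples.

(c) The slope exists and equals $\zeta_\mu=\max_{\gamma\in\mathcal G}\sum_k\mu_kd_k(\gamma)$.

Part (c) follows quickly from the other two. Let $h_k$ be the vector of gains leaving Transmitter $k$. The cut-set bound gives
$$R_k\le\tfrac12\log\big(1+h_k^{\mathsf T}(I+\varepsilon\mathsf C)^{-1}h_k\big)=\log\beta_k+O(\varepsilon^2).$$
Together with (a), this shows that every tuple whose weighted sum is within $\varepsilon^3$ of $C_\mu(\varepsilon)$ meets the hypothesis of (b), for a suitable $c_0$.

Part (a) is proved in Section V. The main work is the converse (b), which is given in Appendices A and B.

## IV. SOME CONSEQUENCES

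To evaluate the slope we use an inner and an outer description of $\mathcal G$. Both are proved in Appendix C.

*Lemma 1:* For any orthogonal $d\times d$ matrices $U_1,\dots,U_K$, the set $\mathcal G$ contains
$$\gamma_{jk}=\sum_{l\ge1}(b_jb_k)^l\,\frac{\operatorname{tr}(U_j^lU_k^{-l})}{d}.$$

*Lemma 2:* Let $\gamma\in\mathcal G$ and put $\gamma_{kk}=1/s_k$. For every nonempty set $\mathcal S$ of users and all real $v_k$,
$$\sum_{j,k\in\mathcal S}v_jv_k\gamma_{jk}\ge\frac{\big(\sum_{k\in\mathcal S}v_k\big)^2}{\prod_{k\in\mathcal S}(1+s_k)-1}. \tag{3}$$

In the rest of this section $s_k=s$, $\mu_k=1$ and $\mathsf C=0$. With $w_{jk}=(a_{jk}+a_{kj})^2$, Theorem 1 becomes
$$\zeta=\frac{1}{1+s}\Big(\Lambda-\frac s2\sum_k\alpha_k\Big),\qquad \Lambda\triangleq\max_{\gamma\in\mathcal G}\sum_{j<k}w_{jk}(-s\gamma_{jk}). \tag{4}$$
The term $\Lambda$ is the contribution of feedback.

### A. The Symmetric Network

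*Theorem 2:* If $a_{kj}=1$ for all $j\ne k$, then the feedback sum capacity is
$$\frac K2\log(1+s)+\frac{K\varepsilon^2}{1+s}\left(2-\frac{(K-1)s}{2}-\frac{2Ks}{(1+s)^K-1}\right)+o(\varepsilon^2).$$

*Proof:* Lemma 2 with all $v_k=1$ gives
$$\sum_{j\ne k}\gamma_{jk}\ge\frac{K^2}{(1+s)^K-1}-\frac Ks.$$
In Lemma 1, let $U_k$ be the planar rotation by $2\pi k/K$. Then $\sum_{j,k}\operatorname{tr}(U_j^lU_k^{-l})/2$ equals $K^2$ when $K$ divides $l$, and zero otherwise. Hence equality is attained. Now use (4) with $w_{jk}=4$ and $\alpha_k=K-1$. ∎

These rotations are Kramer's Fourier modulation [3]. The bracket in Theorem 2 equals $(K-1)s/2+O(s^2)$ as $s\to0$. Thus at low signal-to-noise ratio (SNR), weak interference increases the feedback sum capacity.

For $K=3$ and $s=2$, the constraints (3) for pairs allow $\gamma_{jk}=-1/4$, and any single pair can attain this value. The smallest possible average over the three pairs is $-5/26$. Constraints on pairs therefore do not determine the slope.

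### B. Arbitrary Cross Gains at High SNR

Let $\Lambda^*$ be the maximum of $\sum_{j<k}w_{jk}(-G_{jk})$ over positive semidefinite $G$ with unit diagonal. Up to an affine change of the objective, this is the Goemans–Williamson relaxation of maximum cut [14].

*Corollary 1:* For all cross gains,
$$\Lambda^*-\frac2{s+2}\sum_{j<k}w_{jk}\le\Lambda\le\Lambda^*.$$

*Proof:* By Lemma 2, the matrix $s\gamma$ is a feasible $G$, which gives the upper bound. For the lower bound we use Tsirelson's construction [15]. Write $G_{jk}=\langle v_j,v_k\rangle$ with unit vectors $v_k\in\mathbb R^K$. Take anticommuting real symmetric $d\times d$ matrices $E_1,\dots,E_K$ with $E_i^2=I$, and put $U_k=\sum_iv_{k,i}E_i$. Then $U_k^2=I$ and $\operatorname{tr}(U_jU_k)=dG_{jk}$. Lemma 1 gives $s\gamma_{jk}=G_{jk}+(1-G_{jk})/(s+2)$. ∎

### C. Scalar Filters Do Not Suffice

It is natural to restrict each $F_k$ to a time-invariant scalar filter, real or complex. Its transfer function satisfies $|1+F_k(z)|\le\sqrt{1+s}$ on the unit circle, and $s^2\gamma_{jk}$ is the average of $\operatorname{Re}(F_j\overline{F_k})$ there. This restriction can lose.

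Index ten users by the two-element subsets of $\{1,\dots,5\}$. Let $w_{jk}=1$ for disjoint subsets and $w_{jk}=0$ otherwise. This is the Petersen graph. Its least eigenvalue is $-2$, with eigenvectors $f_{\{p,q\}}=x_p+x_q$, where $\sum_px_p=0$. Taking the $x_p$ to be the vertices of a regular simplex gives $\Lambda^*=10$.

For complex numbers with $|f_k|\le1$ we have $-\sum_{j<k}w_{jk}\operatorname{Re}(f_j\bar f_k)\le10$. Equality requires an eigenvector with every $|x_p+x_q|=1$. Summing the squares over $q\ne p$ shows that all $|x_p|$ are equal. The $x_p$ would then be five distinct equidistant points in the plane, which is impossible.

By compactness the maximum is $10-\delta$ for some $\delta>0$. Scalar filters thus contribute at most $(10-\delta)(1+\sqrt{1+s})^2/s$ in place of $\Lambda$. By Corollary 1 they are strictly suboptimal for all large $s$.

## V. ENCODING SCHEME AND ANALYSIS

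The scheme has the form used by Cover and Pombra [16]: a Gaussian codeword is added to a causal linear function of the past disturbance. Fix an admissible $F$ of size $m$. From its feedback, Transmitter $k$ causally learns
$$N_k\triangleq Y_k-g_kX_k=Z_k+\varepsilon Q_k.$$
In each block of $m$ channel uses it sends
$$X_k=(F_kN_k+\sigma_kV_k)/g_k. \tag{5}$$
Here $\sigma_k$ is a scalar close to one. The codeword blocks $V_k$ are drawn independently from the centered Gaussian law with covariance
$$\beta_k^2I-(I+F_k)(I+F_k)^{\mathsf T}.$$
This matrix is positive semidefinite by admissibility, and nonzero because $\det(I+F_k)=1$.

The filters restart in each block. Under the random code, the pairs $(V_k,Y_k)$ are therefore iid across blocks. If $\mathsf E\|X_k\|^2<m$ for all $k$, the usual random coding argument achieves all rates $R_k<I(V_k;Y_k)/m$.

### A. Analysis

At $\varepsilon=0$ and $\sigma_k=1$ we have
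$$\operatorname{Cov}(Y_k)=\beta_k^2I,\qquad \operatorname{Cov}(X_k)=H_k\triangleq I-\frac{F_k+F_k^{\mathsf T}}{s_k}.$$
Write the noise as $(I+\varepsilon\mathsf C)^{1/2}$ applied to independent noises. The terms of $X_k$ and $Y_k$ that are linear in $\varepsilon$ involve only the other users' variables. Hence $\operatorname{Cov}(X_k)$ and $\operatorname{Cov}(Y_k)$ have no term linear in $\varepsilon$.

Since $\operatorname{tr}H_k=m$ and $V_k\ne0$, the implicit function theorem gives $\sigma_k=1+O(\varepsilon^2)$ with $\mathsf E\|X_k\|^2=m(1-\varepsilon^3)$. Then $\operatorname{Cov}(Y_k)=\beta_k^2I+O(\varepsilon^2)$, and so
$$h(Y_k)=\frac m2\log(2\pi e\beta_k^2)+\frac{2\varepsilon g_k\mathsf E\langle X_k,Q_k\rangle+\varepsilon^2m\alpha_k}{2\beta_k^2}+O(\varepsilon^3).$$
Because $Y_k=(I+F_k)N_k+\sigma_kV_k$,
$$h(Y_k|V_k)\le h(N_k)\le\frac m2\log(2\pi e)+\frac{\varepsilon^2m\alpha_k}{2}+O(\varepsilon^3).$$
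By (5), for $j\ne k$ the coefficient of $\varepsilon$ in $\mathsf E\langle X_j,X_k\rangle$ is
$$\frac{a_{jk}}{g_j}\operatorname{tr}(F_jH_k)+\frac{a_{kj}}{g_k}\operatorname{tr}(H_jF_k^{\mathsf T})+\frac{c_{jk}}{g_jg_k}\operatorname{tr}(F_jF_k^{\mathsf T})=-m\kappa_{jk}\gamma_{jk}(F). \tag{6}$$
The equality uses $\operatorname{tr}F_j=\operatorname{tr}(F_jF_k)=0$. Altogether,
$$I(V_k;Y_k)/m\ge\log\beta_k+\varepsilon^2d_k(\gamma(F))-O(\varepsilon^3).$$
Letting $\gamma(F)$ approach any given $\gamma\in\mathcal G$ slowly as $\varepsilon\to0$ proves Theorem 1(a). ∎

## APPENDIX

### A. Proof of Theorem 1(b)

We write $x\lesssim y$ if $x\le cy$, where $c$ depends only on $c_0$ and the fixed channel parameters. All error terms refer to $\varepsilon\to0$ and are uniform in $n$ and in the code.

We use the I-MMSE relation [17]: for a square-integrable vector $\Phi$ and an independent standard Brownian motion $W$,
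$$\frac{d}{du}I\big(\Phi;u\Phi+W(u)\big)=\tfrac12\,\mathsf E\big\|\Phi-\mathsf E[\Phi\,|\,u\Phi+W(u)]\big\|^2.$$

By Fano's inequality there is a code with $I(M_k;Y_k)\ge n(R_k-\varepsilon^3)$ for all $k$. Put
$$S_k=(M_k,Y_k),\qquad A_k=Y_k/\beta_k,\qquad N_k=Y_k-g_kX_k.$$
The vector $\Phi_k=(A_k,N_k)\in\mathbb R^{2n}$ is a function of $S_k$, and $X_k=\Pi_k\Phi_k$ with $\Pi_k=g_k^{-1}[\beta_kI,\,-I]$. Let $S$ collect all the $S_k$, and let $S_{-k}$ omit $S_k$.

Let $P$ be the law of $S$. Let $P^0$ be its law when the same encoders are used with $\varepsilon=0$. Under $P^0$ the users are independent and each $N_k$ is standard Gaussian. By the chain rule,
$$D(P\|P^0)=\frac{\varepsilon^2}2\sum_k\mathsf E\|Q_k\|^2-\frac n2\log\det(I+\varepsilon\mathsf C)\lesssim n\varepsilon^2.$$
Consequently
$$I(S_k;S_{-k})+D(P_{S_k}\|P^0_{S_k})\lesssim n\varepsilon^2. \tag{7}$$

Let $\delta_k$ be the relative entropy of $A_k$ with respect to the standard Gaussian law. Put
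$$\ell_k=\sum_tI(Q_{k,t};N_{k,t}\,|\,M_k,Y_k^{t-1})=h(Y_k|M_k)-\frac n2\log(2\pi e).$$
Expanding $h(Y_k)$ gives the identity
$$I(M_k;Y_k)=n\log\beta_k-\delta_k-\ell_k+\frac{s_k(\mathsf E\|X_k\|^2-n)+2\varepsilon g_k\mathsf E\langle X_k,Q_k\rangle+\varepsilon^2\mathsf E\|Q_k\|^2}{2\beta_k^2}. \tag{8}$$

The squared norm of the mean of a law is at most twice its relative entropy with respect to the standard Gaussian. Applying this conditionally to $A_k$ and to $N_k$, we obtain for every $\sigma$-field $\mathcal H$
$$\mathsf E\|\mathsf E[\Phi_k|\mathcal H]\|^2\lesssim\delta_k+n\varepsilon^2+I(S_k;\mathcal H). \tag{9}$$
Since $Q_k$ is a function of $S_{-k}$, this gives $|\mathsf E\langle X_k,Q_k\rangle|\lesssim\sqrt{n(\delta_k+n\varepsilon^2)}$. Then (8) and the lower bound on $R_k$ imply
$$\delta_k+(n-\mathsf E\|X_k\|^2)\lesssim n\varepsilon^2+\varepsilon\sqrt{n(\delta_k+n\varepsilon^2)}.$$
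Both terms on the left are nonnegative and finite, so both are $O(n\varepsilon^2)$. We may thus drop $\delta_k$ from (9). In particular,
$$\mathsf E\|\mathsf E[X_k|S_{-k}]\|^2\lesssim n\varepsilon^2. \tag{10}$$
It follows that $\mathsf E\langle X_j,X_k\rangle=O(n\varepsilon)$ for $j\ne k$, and $\mathsf E\|Q_k\|^2=n\alpha_k+O(n\varepsilon)$.

The minimum mean-square error decreases with the SNR and with further conditioning. The I-MMSE relation and (10) therefore give
$$\ell_k\ge\frac{\varepsilon^2}2\mathsf E\|Q_k-\mathsf E[Q_k|S_k]\|^2=\frac{n\varepsilon^2\alpha_k}2+O(n\varepsilon^3).$$
Substituting in (8) yields
$$R_k\le\log\beta_k-\frac{\varepsilon^2s_k\alpha_k}{2\beta_k^2}+\frac{\varepsilon g_k}{n\beta_k^2}\sum_{j\ne k}a_{kj}\mathsf E\langle X_k,X_j\rangle+O(\varepsilon^3).$$
Since $\mathcal G$ is compact and convex, Theorem 1(b) follows from the next lemma with $\gamma=\mathsf E[\gamma(F)]$. ∎

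*Lemma 3:* For every code as above, there is a random admissible tuple $F$ of size $n$ such that, for all $j\ne k$,
$$\mathsf E\langle X_j,X_k\rangle=-n\varepsilon\kappa_{jk}\,\mathsf E[\gamma_{jk}(F)]+o(n\varepsilon).$$

### B. Proof of Lemma 3

*Step 1: Side observations.* Let $W_1,\dots,W_K$ be independent standard Brownian motions in $\mathbb R^{2n}$, independent of $S$. Put $\Omega_k(u)=u\Phi_k+W_k(u)$. This value is a sufficient statistic for the path up to time $u$. Define
$$\hat\Phi_k(u,v)=\mathsf E[\Phi_k\,|\,\Omega_k(u)=v],\qquad\hat\Phi_k(u)=\hat\Phi_k(u,\Omega_k(u)),$$
$$\Sigma_k(u)=\operatorname{Cov}(\Phi_k|\Omega_k(u)),\qquad e_k(u)=\mathsf E\|\hat\Phi_k(u)\|^2.$$
We use the following standard facts, valid for $u>0$ (see [13]):

- The process $\hat\Phi_k(u)$ is a martingale, and $e_k'(u)=\mathsf E\|\Sigma_k(u)\|_2^2$.
- The Jacobian of $\hat\Phi_k(u,\cdot)$ is the conditional covariance.
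- For $u<u'$, the expectation of $\Sigma_k(u')$ given the path up to $u$ is at most $\Sigma_k(u)$, and also at most $I/(u'-u)$.

The last bound is the error covariance of the estimator $(\Omega_k(u')-\Omega_k(u))/(u'-u)$.

Since $I(S_k;\Omega_k(u))\lesssim nu$, inequality (9) gives
$$e_k(u)\lesssim n(u+\varepsilon^2). \tag{11}$$
Apply the I-MMSE relation with and without conditioning on $S_{-k}$, and subtract. The difference of the informations is $I(S_{-k};\Omega_k(u))\le I(S_{-k};S_k)$. By (7),
$$\int_0^\infty\mathsf E\big\|\mathsf E[\Phi_k|\Omega_k(u),S_{-k}]-\hat\Phi_k(u)\big\|^2du\lesssim n\varepsilon^2. \tag{12}$$

Define scales by $\eta_K=\varepsilon^{1/2}$ and $\eta_{k+1}=\eta_k^{12}$. They all tend to zero. Let $u_k$ be uniform on $[\eta_k,2\eta_k]$, independently of each other and of everything else.

*Step 2: Decoupling.* The log-density of $S$ is a quadratic form in $\Phi=(\Phi_1,\dots,\Phi_K)$, up to a constant. The density can therefore be written as
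$$\exp\big(\tfrac\varepsilon2\langle\Phi,J\Phi\rangle\big)\prod_k\nu_k(S_k).$$
Here $J$ is a bounded symmetric $2K\times2K$ matrix tensored with $I_n$, and its diagonal blocks $J_{kk}$ vanish. By (1), $J_{jk}=J^0_{jk}+O(\varepsilon)$ in operator norm, where
$$\langle\Phi_j,J^0_{jk}\Phi_k\rangle=a_{jk}\langle N_j,X_k\rangle+a_{kj}\langle X_j,N_k\rangle+c_{jk}\langle N_j,N_k\rangle. \tag{13}$$

We remove the coupling with one more Gaussian observation, as in the Hubbard–Stratonovich transformation. Fix a constant $\lambda>\|J\|_{\rm op}$ and put $\tau=\lambda\varepsilon$. For small $\varepsilon$, $\tau<\eta_k$ for all $k$. Let $\xi$ be centered Gaussian with covariance $\varepsilon(\lambda I+J)$, independent of everything else, and put
$$\Xi=\varepsilon(\lambda I+J)\Phi+\xi.$$
Let $\mathcal A$ be generated by all the pairs $(u_k,\Omega_k(u_k))$, and let $\mathcal B$ be generated by $\mathcal A$ and $\Xi$. By Bayes' rule, the density of $S$ given $\mathcal B$ is proportional to
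$$\prod_k\nu_k(S_k)\exp\Big(\langle\Omega_k(u_k)+\Xi_k,\Phi_k\rangle-\frac{u_k+\tau}2\|\Phi_k\|^2\Big). \tag{14}$$
The users are thus independent given $\mathcal B$. With $\bar X_k=\mathsf E[X_k|\mathcal A]$ and $\tilde X_k=\mathsf E[X_k|\mathcal B]$, we get for $j<k$
$$\mathsf E\langle X_j,X_k\rangle=\mathsf E\langle\bar X_j,\bar X_k\rangle+\mathsf E\langle\tilde X_j-\bar X_j,\tilde X_k-\bar X_k\rangle. \tag{15}$$

We show that the first term is negligible. We have $\mathsf E[\Phi_k|\mathcal A,S_{-k}]=\mathsf E[\Phi_k|u_k,\Omega_k(u_k),S_{-k}]$. Hence (12), averaged over $u_k$, gives
$$\mathsf E\|\bar X_k-\Pi_k\hat\Phi_k(u_k)\|^2\lesssim n\varepsilon^2/\eta_k. \tag{16}$$
With (11), this implies $\mathsf E\|\bar X_k\|^2\lesssim n\eta_k$. Now
$$\mathsf E\langle\bar X_j,\bar X_k\rangle=\mathsf E\langle\Pi_j\hat\Phi_j(u_j),\mathsf E[X_k|S_j]\rangle+\mathsf E\langle\bar X_j-\Pi_j\hat\Phi_j(u_j),\bar X_k\rangle.$$
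By (10), (11) and (16), this is $O\big(n\varepsilon(\sqrt{\eta_j}+\sqrt{\eta_k/\eta_j})\big)=o(n\varepsilon)$.

For the second term of (15), put
$$\Omega_k'=\Omega_k(u_k)+\tau\Phi_k+\xi_k=\Omega_k(u_k)+\Xi_k-\varepsilon(J\Phi)_k.$$
The vector $\xi_k$ has covariance $\tau I$. So $\Omega_k'$ has the same joint law with $(S,u_k,\Omega_k(u_k))$ as $\Omega_k(u_k+\tau)$ does. Moreover, the density of $S_k$ given $(u_k,\Omega_k',S_{-k})$ is proportional to the $k$-th factor of (14). Thus $\tilde X_k=\mathsf E[X_k|u_k,\Omega_k',S_{-k}]$, and (12) gives
$$\mathsf E\|\tilde X_k-\Pi_k\hat\Phi_k(u_k+\tau,\Omega_k')\|^2\lesssim n\varepsilon^2/\eta_k. \tag{17}$$

Let $\Delta_k=\hat\Phi_k(u_k+\tau,\Omega_k')-\hat\Phi_k(u_k)$. By the martingale property and (11),
$$\mathsf E\|\Delta_k\|^2=\mathsf E[e_k(u_k+\tau)-e_k(u_k)]\le\frac\tau{\eta_k}e_k(3\eta_k)\lesssim n\varepsilon. \tag{18}$$
Since $\varepsilon^2/\eta_k=o(\varepsilon)$, (15)–(18) and the Cauchy–Schwarz inequality yield
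$$\mathsf E\langle X_j,X_k\rangle=\mathsf E\langle\Pi_j\Delta_j,\Pi_k\Delta_k\rangle+o(n\varepsilon). \tag{19}$$

*Step 3: Linearization.* Given $(S,\xi)$, the vectors $\Delta_k$ are independent. In (19) we may therefore replace each by $\mathsf E[\Delta_k|S,\xi]$. Define
$$D_k=\mathsf E\Big[\frac1{\eta_k}\int_{\eta_k+\tau}^{2\eta_k+\tau}\Sigma_k(u)\,du\;\Big|\;S\Big].$$
We claim that
$$\mathsf E\big\|\mathsf E[\Delta_k|S,\xi]-D_k\xi_k\big\|^2\lesssim n\varepsilon^2/\eta_k. \tag{20}$$

Fix $S$ and $u_k=u$. Expand $\hat\Phi_k(u+\tau,\Omega_k')$ in Hermite polynomials of $W_k(u)+\xi_k$. Conditioning on $\xi_k$ multiplies the squared norm of the degree-$i$ part by $(\tau/(u+\tau))^i$.

After this conditioning, the parts of degree at least two have total mean square at most $(\tau/\eta_k)^2e_k(3\eta_k)$. By Gaussian integration by parts, the part of degree one becomes $\mathsf E[\Sigma_k(u+\tau)|S]\,\xi_k$. Its average over $u$ is $D_k\xi_k$.

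What remains of $\Delta_k$ is $\psi(u+\tau)-\psi(u)$, where $\psi(u)=\mathsf E[\hat\Phi_k(u)|S]$. Its average over $u$ telescopes to
$$\frac1{\eta_k}\Big(\int_{2\eta_k}^{2\eta_k+\tau}\psi-\int_{\eta_k}^{\eta_k+\tau}\psi\Big),$$
which has mean square at most $4(\tau/\eta_k)^2e_k(3\eta_k)$. With (11), this proves (20).

Since $\mathsf E[\xi_j\xi_k^{\mathsf T}]=\varepsilon J_{jk}$ and $\xi$ is independent of $S$, (18)–(20) give
$$\mathsf E\langle X_j,X_k\rangle=\varepsilon\,\mathsf E\operatorname{tr}(\Pi_jD_jJ_{jk}D_k\Pi_k^{\mathsf T})+o(n\varepsilon). \tag{21}$$

*Step 4: Large eigenvalues.* In Steps 4 and 5 we omit the user index. The average of $\mathsf E\|\Sigma(u)\|_2^2$ over $u\in[\eta+\tau,2\eta+\tau]$ is at most $e(3\eta)/\eta\lesssim n$. In particular, $\mathsf E\|D\|_2^2\lesssim n$.

For $L>0$, let $\Sigma^>(u)$ be the spectral part of $\Sigma(u)$ with eigenvalues above $L$. Split $D=D'+D''$, where $D''$ is formed from $\Sigma^>$. Then $0\preceq D'\preceq LI$. For $u<u'$, the last fact of Step 1 gives
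$$\mathsf E\operatorname{tr}(\Sigma^>(u)\Sigma^>(u'))\le\mathsf E\operatorname{tr}(\Sigma^>(u)\Sigma(u'))\le\min\Big\{1,\frac1{L(u'-u)}\Big\}\mathsf E\|\Sigma(u)\|_2^2.$$
The minimum is at most $(L(u'-u))^{-1/2}$. Integrating over $u$ and $u'$ and using Jensen's inequality, we find
$$\mathsf E\|D''\|_2^2\lesssim n/\sqrt{\eta L}. \tag{22}$$

*Step 5: Extracting an admissible matrix.* For an $n\times n$ matrix $B$, write
$$\mathsf M(B)=\begin{pmatrix}I&B\\B^{\mathsf T}&I\end{pmatrix}.$$
We construct a random lower triangular contraction $\hat B$, with every diagonal entry equal to $b$, such that
$$\mathsf E\|D-\mathsf M(\hat B)\|_1\lesssim n\eta^{1/4}. \tag{23}$$

Fix $u\in[\eta,3\eta]$ and write $\Omega=\Omega(u)$. We whiten $N$ and $A$ causally, given $\Omega$. Let $p_t$ and $\sigma_t^2$ be the mean and variance of $N_t$ given $(\Omega,M,Y^{t-1})$, and put $\hat N_t=(N_t-p_t)/\sigma_t$. A law with this mean and variance has relative entropy at least $(p_t^2+(\sigma_t-1)^2)/2$ with respect to the standard Gaussian. By the chain rule and (7),
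$$\mathsf E\|N-\hat N\|^2=\sum_t\mathsf E[p_t^2+(\sigma_t-1)^2]\lesssim n\varepsilon^2+I(M,Y;\Omega)\lesssim n\eta.$$

Let $\operatorname{Cov}(A|\Omega)=TT^{\mathsf T}$ be the Cholesky factorization, and put $\hat A=T^{-1}(A-\mathsf E[A|\Omega])$. Since $T_{tt}-1\ge\log T_{tt}$,
$$\|T-I\|_2^2\le\operatorname{tr}(TT^{\mathsf T})-n-\log\det(TT^{\mathsf T}).$$
The Gaussian maximum-entropy property then gives $\mathsf E\|A-\hat A\|^2\le2\delta+2I(A;\Omega)\lesssim n\eta$.

Given $\Omega$, both $\hat A$ and $\hat N$ are centered with identity covariance. Hence $B(u)=\mathsf E[\hat A\hat N^{\mathsf T}|\Omega]$ is a contraction. It is lower triangular, because $\hat A_t$ is a function of $(\Omega,Y^t)$ and the $\hat N_t$ are martingale differences. The inequality $\|\operatorname{Cov}(x,y)\|_1\le(\mathsf E\|x\|^2\,\mathsf E\|y\|^2)^{1/2}$ gives
$$\mathsf E\|\Sigma(u)-\mathsf M(B(u))\|_1\lesssim n\sqrt\eta.$$
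For the diagonal, note that $\beta A_t=gX_t+N_t$ and that $X_t$ is determined by $(M,Y^{t-1})$. So
$$\beta B_{tt}(u)-1=\mathsf E[\beta(\hat A_t-A_t)\hat N_t+\sigma_t-1\,|\,\Omega].$$
Thus $\mathsf E\sum_t|B_{tt}(u)-b|\lesssim n\sqrt\eta$.

Average $B(u)$ over $u$ and condition on $S$, as in the definition of $D$. By convexity, the result $\bar B$ is a lower triangular contraction with
$$\mathsf E\|D-\mathsf M(\bar B)\|_1+\mathsf E\sum_t|\bar B_{tt}-b|\lesssim n\sqrt\eta.$$

It remains to correct the diagonal. Put $\theta=\eta^{1/4}$, and call $t$ bad if $|\bar B_{tt}-b|>\theta(1-b)$. The expected number of bad indices is $O(n\theta)$. Set all bad rows and columns to zero, and then put $b$ in their diagonal positions. The result $B'$ is a contraction. It differs from $\bar B$ by a matrix whose rank is at most twice the number of bad indices, so $\mathsf E\|B'-\bar B\|_1\lesssim n\theta$.

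Finally let $\hat B=(1-\theta)B'+\theta E$, where the diagonal matrix $E$ is chosen to make every $\hat B_{tt}=b$. Then $|E_{tt}|\le b+(1-\theta)(1-b)\le1$, so $\hat B$ is a contraction. Also $\|\hat B-B'\|_1\le2n\theta$. This proves (23).

The tuple given by $F_k=\beta_k\hat B_k-I$ is admissible.

*Step 6: Conclusion.* Put $\hat D_k=\mathsf M(\hat B_k)$, so that $\|\hat D_k\|_{\rm op}\le2$ and $\mathsf E\|D_k-\hat D_k\|_2^2\lesssim n$. For $j<k$, split $D_j$ at the level $L=\eta_j^{-2}$ and write
$$D_jJ_{jk}D_k-\hat D_jJ_{jk}\hat D_k=D_j'J_{jk}(D_k-\hat D_k)+D_j''J_{jk}(D_k-\hat D_k)+(D_j-\hat D_j)J_{jk}\hat D_k.$$
By (22) and (23), the expected trace norm of this difference is at most a constant times
$$n\big(L\eta_k^{1/4}+(\eta_jL)^{-1/4}+\eta_j^{1/4}\big)\le3n\eta_j^{1/4}=o(n).$$
In (21) we may thus replace $D_j,D_k$ by $\hat D_j,\hat D_k$, and then $J_{jk}$ by $J^0_{jk}$.

Direct multiplication gives $\Pi_k\hat D_k\Pi_k^{\mathsf T}=I-(F_k+F_k^{\mathsf T})/s_k=H_k$ and $\Pi_k\hat D_k[0,\,I]^{\mathsf T}=F_k/g_k$. By (13), the trace in (21) becomes the left side of (6). It therefore equals $-n\kappa_{jk}\gamma_{jk}(F)$. ∎

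### C. Proofs of Lemmas 1 and 2

*Proof of Lemma 1:* Let $T_k$ be the Kronecker product of the $r\times r$ lower shift with $U_k$. It is a strictly lower triangular contraction. The matrix $B_k=(b_kI-T_k)(I-b_kT_k)^{-1}$ is also a contraction, since
$$\|(I-b_kT_k)x\|^2-\|(b_kI-T_k)x\|^2=(1-b_k^2)(\|x\|^2-\|T_kx\|^2)\ge0.$$
Hence the matrices $F_k=\beta_kB_k-I=-s_k\sum_{l\ge1}(b_kT_k)^l$ are admissible. They give
$$\gamma_{jk}(F)=\sum_{l=1}^{r-1}\Big(1-\frac lr\Big)(b_jb_k)^l\,\frac{\operatorname{tr}(U_j^lU_k^{-l})}d.$$
Now let $r\to\infty$. ∎

*Proof of Lemma 2:* It suffices to treat $\gamma=\gamma(F)$ with $F$ admissible of size $m$. Sums and products over users range over $\mathcal S$. Put $B_k=b_k(I+F_k)$. Let $z$ and the $y_k$ be independent centered Gaussian vectors with covariances $I$ and $I-B_kB_k^{\mathsf T}$. Define
$$x=\sum_k\frac{v_k}{s_k}(F_kz+\beta_ky_k),\qquad \omega=z+\sum_kB_k^{-1}y_k.$$
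The left side of (3) equals $\mathsf E\|x\|^2/m$, so we may assume $\sum_kv_k\ne0$. Note that $x_t$ is uncorrelated with $z_t$.

The covariance of $\omega$ is $I+\sum_k(B_k^{-1}B_k^{-\mathsf T}-I)$. For positive semidefinite $P$ and $Q$ one has $\det(I+P+Q)\le\det(I+P)\det(I+Q)$. Hence $\det\operatorname{Cov}(\omega)\le\prod_k\beta_k^{2m}$.

Choose a lower triangular $T$ with positive diagonal entries $\rho_t$ such that $\hat\omega=T\omega$ has identity covariance. Then $\prod_t\rho_t^{-2}\le\prod_k\beta_k^{2m}$. From $\operatorname{Cov}(\omega,z)=I$ and $\operatorname{Cov}(\omega,B_kz+y_k)=B_k^{-1}$ we obtain
$$\mathsf E[\hat\omega_tz_t]=\rho_t,\qquad\mathsf E[\hat\omega_tx_t]=\rho_t\sum_kv_k.$$
The variable $\hat\omega_t-\rho_tz_t$ has variance $1-\rho_t^2$. The Cauchy–Schwarz inequality, applied to it and to $x_t$, gives $\rho_t<1$ and
$$\mathsf E[x_t^2]\ge\frac{(\sum_kv_k)^2}{\rho_t^{-2}-1}.$$
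Average over $t$. The function $y\mapsto1/(e^y-1)$ is convex and decreasing on $(0,\infty)$, so Jensen's inequality gives (3). ∎

## REFERENCES

[1] L. H. Ozarow, "The capacity of the white Gaussian multiple access channel with feedback," *IEEE Trans. Inf. Theory*, vol. 30, 1984.

[2] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback—I: No bandwidth constraint," *IEEE Trans. Inf. Theory*, vol. 12, 1966.

[3] G. Kramer, "Feedback strategies for white Gaussian interference networks," *IEEE Trans. Inf. Theory*, vol. 48, 2002; correction and capacity theorem, vol. 50, 2004.

[4] E. Sula, M. Gastpar, and G. Kramer, "Sum-rate capacity for symmetric Gaussian multiple access channels with feedback," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[5] M. Gastpar and G. Kramer, "On noisy feedback for interference channels," in *Proc. Asilomar Conf. Signals, Systems and Computers*, 2006.

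[6] C. Suh and D. Tse, "Feedback capacity of the Gaussian interference channel to within 2 bits," arXiv:1005.3338.

[7] S. Mohajer, R. Tandon, and H. V. Poor, "On the feedback capacity of the fully connected $K$-user interference channel," arXiv:1110.6487.

[8] R. Tandon, S. Mohajer, and H. V. Poor, "On the symmetric feedback capacity of the $K$-user cyclic Z-interference channel," arXiv:1109.1507.

[9] L. V. Truong and H. Yamamoto, "On the capacity of symmetric $M$-user Gaussian interference channels with feedback," arXiv:1807.10881.

[10] X. Shang, G. Kramer, and B. Chen, "New outer bounds on the capacity region of Gaussian interference channels," arXiv:0801.2185.

[11] V. S. Annapureddy and V. V. Veeravalli, "Gaussian interference networks: Sum capacity in the low interference regime and new outer bounds on the capacity region," arXiv:0802.3495.

[12] R. Eldan, "Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation," *Probab. Theory Related Fields*, vol. 176, 2020.

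[13] A. El Alaoui and A. Montanari, "An information-theoretic view of stochastic localization," arXiv:2109.00709.

[14] M. X. Goemans and D. P. Williamson, "Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming," *J. ACM*, vol. 42, 1995.

[15] B. S. Tsirelson, "Quantum analogues of the Bell inequalities. The case of two spatially separated domains," *J. Soviet Math.*, vol. 36, 1987.

[16] T. M. Cover and S. Pombra, "Gaussian feedback capacity," *IEEE Trans. Inf. Theory*, vol. 35, 1989.

[17] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.
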